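\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{On quasi-intertwining operators and vacuum-preserving modes
in vertex operator algebra theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\Y}{\mathcal Y}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{{\bf 1}}
\newcommand{\gp}{g(V)_{\ge 0}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pf}{\noindent{\it Proof}\hspace{2ex}}
\newcommand{\epf}{\hspace{1em}$\square$\vspace{1em}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

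\begin{document}
\maketitle

\begin{abstract}
Huang, Lepowsky, Li and Zhang found the vertex operator algebras for
which the commutator formula for intertwining operators implies the
Jacobi identity; they include all those of nonzero central charge. We
show that for these algebras the commutator formula is needed only for
the vacuum-preserving modes, apart from explicit degenerate solutions.
In fact, for any number of points on the sphere, the functionals
invariant under these modes form a direct sum, over set partitions, of
spaces of conformal blocks. For these algebras we also show that the
lower truncation condition alone implies the compatibility condition of
tensor product theory. For an arbitrary vertex operator algebra and
arbitrary weak modules, we determine all the solutions of the full
commutator formula.
\end{abstract}

\section{Introduction}

The main axiom for an intertwining operator among modules for a vertex
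operator algebra $V$ is the Jacobi identity \cite{FHL}. One of its
residues is the commutator formula. An operator satisfying this weaker
formula, together with the remaining axioms, is called a
quasi-intertwining operator in \cite{HLLZ}. For a weak $V$-module $W$,
write $W^+$ for the span of the vectors $v_nw$ with $v\in V$, $w\in W$
and $n\ge0$. The main theorem of \cite{HLLZ}, Theorem 4.6 there, has two
halves. If $V^+=V$, as happens when the central charge is nonzero, then
every quasi-intertwining operator is an intertwining operator. If
$V^+\ne V$ and $\dim V>1$, then at least one is not. In this paper we
strengthen both halves.

The question is best phrased in terms of poles. The Jacobi identity for
a $P(z)$-intertwining map expresses invariance under the $V$-valued
rational forms on the sphere with poles at $0$, $z$ and $\infty$. The
commutator formula allows poles only at $0$ and $\infty$. We consider
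every possible set of allowed poles, including the empty set.

In Section 2 we attach to each weak module $W$ an explicit extension
$\widetilde W$, and we prove that the quasi-intertwining operators of
type $\binom{W_3}{W_1\,W_2}$ are precisely the restrictions of the
intertwining operators of type $\binom{W_3}{\widetilde W_1\,W_2}$. No
hypothesis on the algebra or on the modules is needed. The theorem of
\cite{HLLZ} reflects the fact that for $\dim V>1$ one has
$\widetilde W=W$ exactly when $W^+=W$.

In Section 3 we extend this classification to any number of points and
any nonempty set of allowed poles. We then apply it to the construction
of the tensor product module in \cite{HL1}, \cite{HL3}. The
compatibility condition on an element of $(W_1\otimes W_2)^*$ consists
of a lower truncation condition and an identity (see also \cite{HLZ}).
We show that lower truncation always implies the Jacobi identity, and
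that it implies the whole compatibility condition when $W_1^+=W_1$.

Our main result, Theorem \ref{main}, is in Section 4, where no poles are
allowed. For the usual vertex operator algebras this amounts to keeping
only the modes $v_n$ with $v$ quasi-primary and
\[
0\le n\le 2\wt v-2,
\]
a finite number for each $v$. A product of conformal blocks on disjoint
sets of points is invariant under these modes. We prove that if $V^+=V$,
then these products account for all the invariants. For example, if $V$
is simple and $W_1'$, $W_2'$, $W_3$ are irreducible and not isomorphic
to $V$, then this small part of the commutator formula implies the
Jacobi identity.

In the Appendix we show that the hypothesis of Theorem \ref{main} is
necessary, and that the device $W\mapsto\widetilde W$ does not remove
it. When no poles are allowed and $W^+\ne W$, we describe only the
restrictions of the invariants to the submodules $W^+$.

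The closest earlier work is \cite{HLLZ}, whose method of viewing a
quasi-intertwining operator as a homomorphism into Li's module
\cite{Li2} we use in Section 2. Zhang \cite{Z} proved that compatibility
is equivalent to a ``strong'' lower truncation condition, which involves
forms with poles at all three points. Proposition \ref{regular} is a
version of Li's regular representation \cite{Li3}, generalized to curves
by Gui and Zhang \cite{GZ}; we include a proof in the form that we need.
For affine Lie algebras, the idea of dispensing with a pole by changing
the module at that point appears in \cite{Be}. The Lie algebra of
vacuum-preserving modes comes from the physics literature; see
\cite{BW}. We know of no earlier determination of its invariants.

We use the terminology of \cite{FHL}, \cite{LL} and \cite{HLLZ}.
Throughout, $V$ is an arbitrary vertex operator algebra; in particular,
it may have elements of negative weight. Results of \cite{HLLZ} are
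numbered as in the arXiv version.

\section{Quasi-intertwining operators and the module $\widetilde W$}

A linear map between weak $V$-modules is a {\em $\gp$-homomorphism} if
it commutes with $v_n$ for all $v\in V$ and $n\ge0$. We need the
following facts about a weak module $W$.
\begin{enumerate}
\item[(i)] The submodule generated by a subspace $M$ is spanned by the
$v_nw$ with $v\in V$, $n\in\Z$, $w\in M$ (\cite{HLLZ}, Proposition 3.4).
\item[(ii)] $W^+$ is a submodule, and $V^+=V$ implies $W^+=W$
(\cite{HLLZ}, Propositions 3.5 and 3.6).
\item[(iii)] The restriction to $W^+$ of a $\gp$-homomorphism is a
$V$-homomorphism (\cite{HLLZ}, proof of Proposition 3.9).
\item[(iv)] If $v_nw=0$ for all $v\in V$ and $n\ge0$, then
$v\mapsto v_{-1}w$ is a $V$-homomorphism from $V$ to $W$. This applies
whenever $L(-1)w=0$ (\cite{Li1}; \cite{LL}, Section 4.7).
\end{enumerate}

Write $\bar w$ for the image of $w$ in $W/W^+$, and let $V$ act on
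$V\otimes(W/W^+)$ through the first factor. By (iv), the map
\[
m:V\otimes(W/W^+)\to W/W^+,\qquad v\otimes\bar w\mapsto v_{-1}\bar w,
\]
is a $V$-homomorphism.

\begin{de}{\rm
We set
\[
\widetilde W=\{(w,\xi)\in W\oplus(V\otimes(W/W^+))\mid \bar w=m(\xi)\},
\]
and we define $\iota:W\to\widetilde W$ by
$\iota(w)=(w,\one\otimes\bar w)$.}
\end{de}

The first projection gives an exact sequence of weak modules
\[
0\to K(W)\to\widetilde W\to W\to0,
\]
where $K(W)=\ker m$ is isomorphic to $(V/\C\one)\otimes(W/W^+)$ as a
vector space. The map $\iota$ is a $\gp$-homomorphism that splits this
sequence. Since $L(0)$ vanishes on $W/W^+$, the module $\widetilde W$ is
ordinary (respectively, generalized) if $W$ is.

\begin{prop}\label{universal}
The subspace $\iota(W)$ generates $\widetilde W$. Every
$\gp$-homomorphism $\theta$ from $W$ to a weak module $H$ equals
$\tilde\theta\circ\iota$ for a unique $V$-homomorphism
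$\tilde\theta:\widetilde W\to H$.
\end{prop}

\pf Consider the $\gp$-homomorphism
$\gamma=(\iota,\theta):W\to\widetilde W\oplus H$, and let $M$ be the
submodule generated by $\gamma(W)$. By (i) and the $L(-1)$-derivative
property, $M$ is spanned by the vectors $v_{-1}\gamma(w)$. By (iii), such
a vector lies in $\gamma(W^+)$ if $w\in W^+$. Choose elements
$c_j\in W$ whose images form a basis of $W/W^+$. Then each element of
$M$ has the form
\[
\gamma(w^+)+\sum_j v^j_{-1}\gamma(c_j),\qquad w^+\in W^+,\quad v^j\in V.
\]
Its projection to $\widetilde W$ is
\[
\Big(w^++\sum_jv^j_{-1}c_j,\ \sum_jv^j\otimes\bar c_j\Big).
\]
Every element of $\widetilde W$ has exactly one expression of this
kind. Hence the projection $M\to\widetilde W$ is bijective. It follows
that $\iota(W)$ generates $\widetilde W$ and that $M$ is the graph of
the required homomorphism. \epf

\begin{thm}\label{classify}
Let $W_1$, $W_2$ and $W_3$ be weak $V$-modules. The map
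$\widetilde\Y\mapsto\widetilde\Y(\iota(\cdot),x)$ is a linear
isomorphism from the space of intertwining operators of type
$\binom{W_3}{\widetilde W_1\,W_2}$ onto the space of quasi-intertwining
operators of type $\binom{W_3}{W_1\,W_2}$. The image of $\widetilde\Y$
is an intertwining operator if and only if $\widetilde\Y$ vanishes on
$K(W_1)$. The same statements hold for logarithmic operators.
\end{thm}

\pf The commutator formula and the $L(-1)$-derivative property involve
only nonnegative modes on the first module, so the image of
$\widetilde\Y$ is a quasi-intertwining operator.

There is a weak module $\mathcal H=\mathcal H(W_2,W_3)$ of formal series
such that, for every weak module $W$, the intertwining operators of type
$\binom{W_3}{W\,W_2}$ are the $V$-homomorphisms $W\to\mathcal H$, while
each quasi-intertwining operator of this type is a $\gp$-homomorphism
$W\to\mathcal H$ (\cite{Li2}; \cite{HLLZ}, Theorem 4.2 and Proposition
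4.4, and Remark 4.9 for the logarithmic case). Proposition
\ref{universal} now gives the bijectivity. Finally, $\tilde\theta\iota$
is a $V$-homomorphism if and only if $\tilde\theta$ factors through the
projection $\widetilde W_1\to W_1$, by the uniqueness in that
proposition. \epf

In particular, the sufficient condition in Proposition 4.5 of
\cite{HLLZ} is necessary for each individual module:

\begin{coro}
Let $\dim V>1$ and fix $W_1$. Every quasi-intertwining operator with
first module $W_1$ is an intertwining operator if and only if
$W_1^+=W_1$.
\end{coro}

\pf We have $K(W_1)=0$ if and only if $W_1^+=W_1$. The intertwining
operator $\widetilde\Y(w,x)v=e^{xL(-1)}Y(v,-x)w$ of type
$\binom{\widetilde W_1}{\widetilde W_1\,V}$ is injective in $w$, so it
vanishes on $K(W_1)$ only if $K(W_1)=0$. \epf

\begin{exa}{\rm
Let $V$ be the universal Virasoro vertex operator algebra $V_{Vir}(0,0)$
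of central charge $0$. Then $V/V^+=\C$ (\cite{HLLZ}, Example 3.8), and
we find $\widetilde\C=V$ and $\widetilde V\cong V\oplus V^+$. Thus the
quasi-intertwining operators of type $\binom{W_3}{V\,W_2}$, modulo the
intertwining operators, form the space of intertwining operators of type
$\binom{W_3}{V^+\,W_2}$.}
\end{exa}

\section{Prescribed poles and the compatibility condition}

Put $V^N=\coprod_{n\le N}V_{(n)}$, a finite-dimensional space, and
\[
U(t)=e^{tL(1)}(-t^{-2})^{L(0)}.
\]
This operator preserves $V^N\otimes\C[t,t^{-1}]$, and
$U(t^{-1})U(t)=1$. The conjugation formulas used in the proof of Theorem
5.2.1 of \cite{FHL} give
\begin{equation}\label{cov}
U(y)Y(u,x-y)=Y(U(x)u,x^{-1}-y^{-1})U(y),
\end{equation}
where both sides are expanded in powers of $x-y$.

A {\em form} is an element $\sigma\in V\otimes\C(t)$, thought of as
$\sigma(t)dt$. A {\em correlation function} is a linear map
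$v\mapsto G(v,t)$ from $V$ to $\C(t)$. Their {\em local expressions} at
$q\in\C$ and at $\infty$ are
\begin{align*}
\sigma_q(s)&=\sigma(q+s),&
\sigma_\infty(s)&=-s^{-2}U(s^{-1})\sigma(s^{-1}),\\
G_q(v,s)&=G(v,q+s),& G_\infty(v,s)&=G(U(s)v,s^{-1}).
\end{align*}
Regularity and orders of zeros and poles always refer to these
expressions at $s=0$. For objects depending on two variables $x,y$ we
apply these rules in each variable, and call the local variables $r,s$.
For a finite set $T\subset\PP$, let $\Gamma_T$ be the space of forms
that are regular outside $T$.

We record two standard facts about vector bundles on $\PP$.

\begin{lem}\label{standard}
{\rm(a)} Let $p\in\PP$ and $d\ge0$, and let
$\alpha_q\in V^N\otimes\C[[s]]$ be given for finitely many $q\ne p$.
There is a $V^N$-valued $f\in\Gamma_{\{p\}}$ with
$f_q\equiv\alpha_q$ modulo $s^d$ for all these $q$.

{\rm(b)} Let $\emptyset\ne T\subset S$ be finite subsets of $\PP$, and
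let $c_q:V\to\C((s))$, for $q\in S$, be linear maps. Then
\begin{equation}\label{residue}
\sum_{q\in S}\Res_sc_q(\sigma_q(s),s)=0
\quad\mbox{for all }\sigma\in\Gamma_T
\end{equation}
if and only if there is a correlation function $G$, regular outside $S$,
such that $G_q=c_q$ for $q\in T$ and $G_q-c_q$ is regular for
$q\in S\setminus T$.
\end{lem}

\pf The $V^N$-valued forms are the rational sections of a vector bundle.
Part (a) holds because $\PP\setminus\{p\}$ is affine. In (b), $G$ is
unique, so we may work with one $V^N$ at a time. The ``if'' part is the
residue theorem, and for $T=S$ the converse is the strong residue
theorem (\cite{FB}, Section 9.2). For general $T$, the sum in
(\ref{residue}), as a function of $\sigma\in\Gamma_S$, depends only on
the polar parts of $\sigma$ at $S\setminus T$. It can therefore be
cancelled by adding regular series to the $c_q$ with $q\in S\setminus T$,
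and this reduces us to the case $T=S$. \epf

Now let $S\subset\PP$ be finite, let $W_q$ be a weak module for each
$q\in S$, and put $W_S=\bigotimes_{q\in S}W_q$. For
$\alpha\in V\otimes\C((s))$, write $\alpha^{(q)}$ for the operator
$\Res_sY(\alpha(s),s)$ on the factor $W_q$. For a form $\sigma$ we
abbreviate $(\sigma_q)^{(q)}$ to $\sigma^{(q)}$, and we put
$\sigma^{(q)}=0$ if $q\notin S$.

\begin{de}{\rm
For $T\subset S$, let $\I_T(W_S)$ be the space of $\phi\in W_S^*$ such
that $\phi\sum_{q\in S}\sigma^{(q)}=0$ for all $\sigma\in\Gamma_T$. The
elements of $\I_S(W_S)$ are the {\em conformal blocks}.}
\end{de}

\begin{exa}\label{three}{\rm
Place generalized modules $W_1$, $W_2$, $W_3'$ at $z\ne0$, $0$,
$\infty$. A functional $\phi$ is the same as a linear map
$F:W_1\otimes W_2\to\overline{W}_3$. Invariance under the forms
$v\otimes t^m(t-z)^k$, for $m,k\in\Z$, is the Jacobi identity for $F$,
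and the case $k=0$ is the commutator formula. So $\I_S$ is the space of
$P(z)$-intertwining maps, and $\I_{\{0,\infty\}}$ is the space of
quasi-$P(z)$-intertwining maps.}
\end{exa}

Fix $p\in S$. Let $\D$ be the space of $\lambda\in W_p^*$ with the
following two properties. First, for each $w\in W_p$ there is a
correlation function $G^{\lambda,w}$, regular outside $S$, with
$G^{\lambda,w}_p(v,s)=\lambda(Y(v,s)w)$. Second, for each $v\in V$ and
$q\in S\setminus\{p\}$, the order of the pole of
$G_q^{\lambda,w}(v,s)$ is bounded independently of $w$. For such $q$ set
\[
(Y_q(v,s)\lambda)(w)=G^{\lambda,w}_q(v,s).
\]

\begin{prop}[cf.\ \cite{Li3}, \cite{GZ}]\label{regular}
The maps $Y_q$, for $q\in S\setminus\{p\}$, are mutually commuting weak
$V$-module structures on $\D$.
\end{prop}

\pf Fix $\lambda$, $w$ and $N$, and let $u,v\in V^N$. For some $k$
depending only on $N$, the series
\[
(r-s)^k\lambda(Y(u,r)Y(v,s)w)
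\]
is unchanged when the two vertex operators are interchanged, and so lies
in $\C[[r,s]][r^{-1},s^{-1}]$. The coefficients of the powers of $s$ are
expansions of rational functions of $r$ with poles of bounded order at
finitely many fixed points, so they span a finite-dimensional space. The
same holds with $r$ and $s$ interchanged. The series is thus a finite
sum of products of a rational function of $r$ and a rational function of
$s$.

Consequently there is a rational function $G(u,v;x,y)=G(v,u;y,x)$ whose
expansion along $y=p$ is $G^{\lambda,Y(v,s)w}(u,x)$. For $q\ne p$ the
point $(q,p)$ is off the diagonal, so the order of the pole of $G$ along
$x=q$ can be read off from this expansion. Hence the poles of $G$ lie
along $x=y$, $x\in S$ and $y\in S$, and their orders, except along $x=p$
and $y=p$, are bounded independently of $w$.

Expand $G$ along $x=q$, for $q\in S\setminus\{p\}$. The coefficient of
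each power of $r$ is a correlation function in $(v,y)$, regular outside
$S$, whose poles away from $p$ are bounded independently of $w$.
Expanding further along $y=p$ gives $(Y_q(u,r)\lambda)(Y(v,s)w)$, since
the two expansions at $(q,p)$ commute. Therefore
$Y_q(u,r)\lambda\in\D((r))$, and
\[
(Y_q(u,r)Y_{q'}(v,s)\lambda)(w),\qquad
(Y_{q'}(v,s)Y_q(u,r)\lambda)(w)
\]
are the expansions of $G_{q,q'}$ in $\C((r))((s))$ and $\C((s))((r))$,
respectively. They coincide if $q\ne q'$.

By associativity on $W_p$, the expansion of $G_{p,p}$ in powers of $r-s$
is $G_p^{\lambda,w}(Y(u,r-s)v,s)$. By (\ref{cov}), the same is true with
$q$ in place of $p$. So the three terms of the Jacobi identity for $Y_q$
come from the three expansions of $G_{q,q}$, whose poles near the origin
lie along $rs(r-s)=0$. This proves the Jacobi identity. Clearly
$Y_q(\one,s)=1$. \epf

\begin{thm}\label{nonempty}
Let $\emptyset\ne T\subset S$. Restriction along the maps $\iota$ is an
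isomorphism
\[
\I_S\Big(\bigotimes_{q\in T}W_q\otimes
\bigotimes_{q\in S\setminus T}\widetilde W_q\Big)
\longrightarrow\I_T(W_S).
\]
In particular, if $W_q^+=W_q$ for all $q\in S\setminus T$, then every
element of $\I_T(W_S)$ is a conformal block.
\end{thm}

\pf Choose $p\in T$, and view $\phi\in W_S^*$ as a map
$\Phi:\bigotimes_{q\ne p}W_q\to W_p^*$. Apply Lemma \ref{standard}(b),
taking for $c_q(v,s)$ the value of $\phi$ on a fixed tensor with
$Y(v,s)$ applied to its factor at $q$. We see that $\phi\in\I_T(W_S)$
if and only if $\Phi$ takes values in $\D$ and, as a map from $W_q$ to
$(\D,Y_q)$, is a $V$-homomorphism for $q\in T\setminus\{p\}$ and a
$\gp$-homomorphism for $q\in S\setminus T$.

For $q\in S\setminus T$, Proposition \ref{universal} extends $\Phi$
uniquely to a map $\widetilde\Phi$ that is a $V$-homomorphism in the
variable $\widetilde W_q$. Suppose that a mode $a$ at another point
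commutes with $\Phi$. By Proposition \ref{regular}, $a\widetilde\Phi$
and $\widetilde\Phi a$ are both $V$-homomorphisms in the variable
$\widetilde W_q$. They agree on $\iota(W_q)$, so they are equal. Thus we
may treat the points of $S\setminus T$ one after another, and the
criterion above, for $T=S$, completes the proof. \epf

We turn to the tensor product construction. Let $W_1$ and $W_2$ be weak
modules placed at $z$ and $0$, and let $\lambda\in(W_1\otimes W_2)^*$.
The action $\tau_{P(z)}$ of \cite{HL3} defines a series
$Y'(v,x)\lambda=\tau_{P(z)}(Y_t(v,x))\lambda$, characterized by the case
$k=0$ of
\begin{equation}\label{tau}
\Res_x x^m(x-z)^k\,Y'(U(x)v,x^{-1})\lambda
=\lambda(\sigma^{(z)}+\sigma^{(0)}),\quad
\sigma=v\otimes t^m(t-z)^k.
\end{equation}
The {\em lower truncation condition} says that $Y'(v,x)\lambda$ has only
finitely many negative powers of $x$, for each $v$. The {\em
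$P(z)$-compatibility condition} says that in addition (\ref{tau}) holds
for all $m,k\in\Z$, with $(x-z)^k$ expanded in nonnegative powers of
$z$. These are the component forms of the definitions; see
\cite{HLLZ}, Section 2.

\begin{thm}\label{truncation}
The lower truncated elements of $(W_1\otimes W_2)^*$ form a weak
$V$-module under $Y'$, necessarily the largest one. Restriction along
$\iota\otimes1$ is an isomorphism onto this module from the space of
$P(z)$-compatible elements of $(\widetilde W_1\otimes W_2)^*$. In
particular, if $W_1^+=W_1$, as is the case when the central charge is
nonzero, then the lower truncation condition implies the
$P(z)$-compatibility condition.
\end{thm}

\pf Take $S=\{0,z,\infty\}$ and $p=0$, so that $\D\subset W_2^*$. View
$\lambda$ as a map $\Lambda:W_1\to W_2^*$. For lower truncated
$\lambda$, put $c_\infty(v,s)=(Y'(v,s)\lambda)(w_1\otimes w_2)$, and
define $c_0$ and $c_z$ as in the preceding proof. Then (\ref{tau}) for
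$k=0$ is (\ref{residue}) for $T=\{0,\infty\}$, and (\ref{tau}) for all
$k$ is (\ref{residue}) for $T=S$.

By Lemma \ref{standard}(b), therefore, $\lambda$ is lower truncated if
and only if $\Lambda$ is a $\gp$-homomorphism into $(\D,Y_z)$ and each
series $Y_\infty(v,x)\Lambda(w_1)$ is lower truncated uniformly in
$w_1$. In this case $Y'(v,x)\lambda$ corresponds to
$Y_\infty(v,x)\circ\Lambda$, and $\lambda$ is compatible if and only if
$\Lambda$ is a $V$-homomorphism.

This class of maps $\Lambda$ is stable under the modes of $Y_\infty$, by
Proposition \ref{regular} and the commutator formula for $Y_\infty$. The
Jacobi identity holds on it because it holds on $\D$. Finally, $\Lambda$
extends uniquely to a $V$-homomorphism on $\widetilde W_1$. The uniform
truncation persists, since $\iota(W_1)$ generates $\widetilde W_1$ and
$Y_\infty$ commutes with $Y_z$. \epf

\section{The vacuum-preserving modes}

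In this section no poles are allowed. For $\phi\in\I_\emptyset(W_S)$ we
are given no information about the operators attached to forms with
poles, and we shall recover such information from forms in two
variables.

For $\Theta=u\otimes v\otimes R(x,y)$, with $R\in\C(x,y)$, define a form
in the variable $y$ by
\[
\mu(\Theta)=\Res_{x=y}R(x,y)Y(u,x-y)v,
\]
and extend linearly. By (\ref{cov}) and a change of variable in the
residue, $\mu(\Theta)_q=\mu(\Theta_{q,q})$ for all $q\in\PP$. In
particular, $\mu(\Theta)$ is regular at $q$ if $\Theta$ has no pole near
$(q,q)$ except along the diagonal. If
$\Theta_{q,q}=\sum u\otimes v\otimes R(r,s)$ with
$R\in\C[[r,s]][r^{-1},s^{-1},(r-s)^{-1}]$, then the Jacobi identity on
$W_q$ gives
\begin{equation}\label{jacobi}
\mu(\Theta)^{(q)}=\sum\Res_r\Res_s
\big(R_{r,s}\,Y(u,r)Y(v,s)-R_{s,r}\,Y(v,s)Y(u,r)\big),
\end{equation}
where $R_{r,s}\in\C((r))((s))$ and $R_{s,r}\in\C((s))((r))$ are the two
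expansions of $R$. For forms $f$ and $h$, put
$[f,h]=\mu(f(x)\otimes h(y))$. It follows that each $\Gamma_T$ is closed
under this bracket and that $[f,h]^{(q)}=[f^{(q)},h^{(q)}]$.

The next lemma is the key step. It relates two forms, each having a
pole, although the functional is invariant only under forms without
poles.

\begin{lem}\label{exchange}
Let $\phi\in\I_\emptyset(W_S)$ and $w\in W_S$. Suppose that $v_n$, acting
on any one factor, annihilates $w$ whenever $v\in V^N$ and $n\ge d$,
where $d\ge0$. Let $p\ne q$ be points of $\PP$, and let
$f\in\Gamma_{\{p\}}$ and $h\in\Gamma_{\{q\}}$ be $V^N$-valued forms
vanishing to order at least $d$ on $S\setminus\{p,q\}$. Then
\[
\phi(f^{(p)}h^{(p)}w)=\phi(h^{(q)}f^{(q)}w).
\]
\end{lem}

\pf Consider the cross-ratio
\[
\kappa=\frac{(x-q)(y-p)}{(x-y)(q-p)},\qquad
1-\kappa=\frac{(x-p)(y-q)}{(x-y)(p-q)},
\]
with the evident limits if $p$ or $q$ is $\infty$. Its only pole on
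$\PP\times\PP$ is the diagonal. It equals $0$ along $x=q$ and $y=p$, and
it equals $1$ along $x=p$ and $y=q$. Choose $M$ exceeding $d$ by at
least the orders of the poles of $f$ and $h$. Choose a polynomial $Q$
such that $\kappa^M$ divides $Q(\kappa)$ and $(1-\kappa)^M$ divides
$Q(\kappa)-1$, and set
\[
\Theta=Q(\kappa)\,h(x)\otimes f(y).
\]
The zeros of $Q(\kappa)$ cancel the poles of $h(x)$ and $f(y)$. Hence
$\Theta$ has a pole only along the diagonal, and
$\mu(\Theta)\in\Gamma_\emptyset$.

We apply (\ref{jacobi}) to $w$ at each point of $S$. The first term
there vanishes if $R$ is divisible by $s^d$, and the second vanishes if
$R$ is divisible by $r^d$.

At a point other than $p$ and $q$, $\Theta$ is divisible by $r^ds^d$,
and we get $0$. At $p$, $\Theta$ is divisible by $s^d$ and
$\Theta-h\otimes f$ is divisible by $r^d$, so we get
$-f^{(p)}h^{(p)}w$. At $q$, $\Theta$ is divisible by $r^d$ and
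$\Theta-h\otimes f$ is divisible by $s^d$, so we get
$h^{(q)}f^{(q)}w$. Since $\phi$ annihilates the sum of these vectors,
the lemma follows. \epf

\begin{prop}\label{family}
Suppose that $W_q^+=W_q$ for all $q\in S$, and fix $p\in S$. For each
$\phi\in\I_\emptyset(W_S)$ there are unique functionals
$P_q\phi\in W_S^*$, for $q\in S\setminus\{p\}$, such that
\begin{equation}\label{Pq}
\phi f^{(p)}+\sum_{q\ne p}(P_q\phi)f^{(q)}=0
\quad\mbox{for all }f\in\Gamma_{\{p\}}.
\end{equation}
The $P_q$ are commuting idempotent operators on $\I_\emptyset(W_S)$.
\end{prop}

\pf Below, $\alpha$ and $\beta$ denote elements of $V\otimes\C[[s]]$. By
hypothesis, for each $q\in S$ the vectors $\alpha^{(q)}w$ span $W_S$.
All approximations are made by Lemma \ref{standard}(a), with $N$ chosen
first and the order $d$ chosen afterwards.

{\it Uniqueness.} Suppose that $\sum_{q\ne p}\psi_qf^{(q)}=0$ for all
$f\in\Gamma_{\{p\}}$. Given $w$, let $f$ approximate $\beta$ at $q$ and
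$0$ at the other points of $S\setminus\{p\}$. We obtain
$\psi_q(\beta^{(q)}w)=0$, so $\psi_q=0$.

{\it Existence.} We claim first that, given $w$ and $N$, we have
$\phi(f^{(p)}w)=0$ for all $V^N$-valued $f\in\Gamma_{\{p\}}$ vanishing
to sufficiently high order on $S\setminus\{p\}$. We may assume that
$w=\alpha^{(p)}w'$ and that $\alpha$ is $V^N$-valued. Pick a point
$q\notin S$, and let $h\in\Gamma_{\{q\}}$ approximate $\alpha$ at $p$
and $0$ on $S\setminus\{p\}$. Then
$\phi(f^{(p)}w)=\phi(f^{(p)}h^{(p)}w')=0$ by Lemma \ref{exchange}.

For $q\in S\setminus\{p\}$, we may therefore define a bilinear function
by
\[
b_q(\beta,w)=-\phi(f^{(p)}w),
\]
where $f\in\Gamma_{\{p\}}$ approximates $\beta$ at $q$, and $0$ on
$S\setminus\{p,q\}$, to sufficiently high order. The claim shows that
this is independent of the choices, and also that
\[
\phi(f^{(p)}w)=-\sum_{q\ne p}b_q(f_q,w)
\quad\mbox{for every }f\in\Gamma_{\{p\}}.
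\]
It remains to show that $b_q(\beta,w)$ factors through the surjection
$\beta\otimes w\mapsto\beta^{(q)}w$. The kernel of this surjection is
spanned by elements $\sum_j\beta_j\otimes\alpha^{(p)}w^j$ with
$\sum_j\beta_j^{(q)}w^j=0$. Let $h\in\Gamma_{\{q\}}$ approximate
$\alpha$ at $p$ and $0$ on $S\setminus\{p,q\}$. Lemma \ref{exchange}
gives
\[
\sum_jb_q(\beta_j,\alpha^{(p)}w^j)
=-\phi\Big(h^{(q)}\sum_j\beta_j^{(q)}w^j\Big)=0.
\]
So $(P_q\phi)(\beta^{(q)}w)=b_q(\beta,w)$ defines $P_q\phi$, and
(\ref{Pq}) holds.

{\it Invariance.} Let $\sigma\in\Gamma_\emptyset$ and
$\Delta=\sum_{q\in S}\sigma^{(q)}$. We have
$\Delta f^{(q)}=f^{(q)}\Delta+[\sigma,f]^{(q)}$. Using (\ref{Pq}) for
$f$ and for $[\sigma,f]$, together with $\phi\Delta=0$, we get
$\sum_{q\ne p}(P_q\phi)\Delta f^{(q)}=0$. By the uniqueness argument,
$(P_q\phi)\Delta=0$. Thus $P_q$ preserves $\I_\emptyset(W_S)$.

{\it Relations.} For $f,h\in\Gamma_{\{p\}}$, two applications of
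(\ref{Pq}) give
\[
\phi f^{(p)}h^{(p)}=\sum_{q,q'\ne p}(P_{q'}P_q\phi)h^{(q')}f^{(q)}.
\]
Antisymmetrizing in $f$ and $h$ and comparing with (\ref{Pq}) for
$[f,h]$, we obtain
\[
\sum_{q\ne q'}([P_{q'},P_q]\phi)f^{(q)}h^{(q')}
=\sum_q((P_q^2-P_q)\phi)[f^{(q)},h^{(q)}],
\]
the sums being over $S\setminus\{p\}$. On a fixed vector, and for fixed
$N$, this identity involves only finitely many Taylor coefficients of
$f$ and $h$ at the points of $S\setminus\{p\}$. These coefficients can
be prescribed at will. Hence
$([P_{q'},P_q]\phi)\alpha^{(q)}\beta^{(q')}=0$ for $q\ne q'$, so that
$P_q$ and $P_{q'}$ commute. Likewise
$((P_q^2-P_q)\phi)[\alpha^{(q)},\beta^{(q)}]=0$. Since
\begin{equation}\label{perfect}
v_n=-\frac1{n+1}[L(-1),v_{n+1}]\quad\mbox{for }n\ge0,
\end{equation}
the images of these commutators span $W_S$. Therefore $P_q^2=P_q$. \epf

For a partition $\pi$ of the set $S$, let $\B_\pi(W_S)$ be the space of
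$\phi\in W_S^*$ such that
\[
\phi\sum_{q\in B}\sigma^{(q)}=0
\quad\mbox{for all parts }B\in\pi\mbox{ and all }\sigma\in\Gamma_B.
\]
That is, $\phi$ is a conformal block in each group of variables
separately. If the spaces $\I_B(W_B)$ are finite dimensional, then
$\B_\pi(W_S)$ is their tensor product. We can now prove our main result.

\begin{thm}\label{main}
Let $S\subset\PP$ be finite and let $W_q$, for $q\in S$, be weak
$V$-modules with $W_q^+=W_q$. (This holds automatically if $V^+=V$, and
in particular if the central charge is nonzero.) Then
\[
\I_\emptyset(W_S)=\bigoplus_\pi\B_\pi(W_S),
\]
where $\pi$ ranges over all the partitions of $S$.
\end{thm}

\pf We use induction on $|S|$, the empty case being trivial. Fix
$p\in S$. By Proposition \ref{family}, $\I_\emptyset(W_S)$ is the direct
sum, over the subsets $B\subset S$ containing $p$, of the spaces
\[
E_B=\{\phi\mid P_q\phi=\phi\mbox{ for }q\in B\setminus\{p\},\
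P_q\phi=0\mbox{ for }q\notin B\}.
\]
If $\phi\in E_B$, then (\ref{Pq}) reads $\phi\sum_{q\in B}f^{(q)}=0$ for
$f\in\Gamma_{\{p\}}$. By Theorem \ref{nonempty} with $T=\{p\}$, $\phi$
is a conformal block in the variables indexed by $B$. Subtracting, we
see that $\phi$ is $\Gamma_\emptyset$-invariant in the variables indexed
by $S\setminus B$. Conversely, a functional with these two properties
lies in $E_B$, by the uniqueness in Proposition \ref{family}.

For $\phi\in E_B$ and $w\in W_B$, decompose $\phi(w\otimes\cdot)$ by the
induction hypothesis. The decomposition is unique, so its components
depend linearly on $w$ and vanish whenever $\phi(w\otimes\cdot)$ does.
They are therefore still conformal blocks in the variables indexed by
$B$. Thus $E_B=\bigoplus_{\pi\ni B}\B_\pi(W_S)$. \epf

\begin{rem}{\rm
By (\ref{perfect}), $(W^+)^+=W^+$ for every weak module $W$. So for
arbitrary weak modules, Theorem \ref{main} decomposes the restriction of
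each invariant to $\bigotimes_qW_q^+$.}
\end{rem}

For three points, every partition other than the trivial one has a part
with one element. This gives the following consequence, in which nothing
is assumed about $V$.

\begin{coro}\label{maps}
Let $W_1$, $W_2$ and $W_3$ be generalized $V$-modules such that there is
no nonzero homomorphism from $V$ to $W_1'$, $W_2'$ or $W_3$. Then every
$\Gamma_\emptyset$-invariant linear map
$F:W_1\otimes W_2\to\overline{W}_3$ is a $P(z)$-intertwining map.
\end{coro}

\pf By (iv), $L(-1)$ is injective on $W_1'$, $W_2'$ and $W_3$. Hence
$L(1)$ is surjective on each of the modules $W_q$ of Example
\ref{three}, and in particular $W_q^+=W_q$. The forms
$\omega\otimes(t-q)^2$ for $q\in\C$, and $-\omega\otimes1$ for
$q=\infty$, lie in $\Gamma_\emptyset$ and act at $q$ as $L(1)$. So
$\B_\pi=0$ whenever $\pi$ has a part with one element, and Theorem
\ref{main} applies. \epf

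Under the customary assumptions on $V$, this can be stated directly in
terms of modes.

\begin{coro}
Suppose that $V_{(n)}=0$ for $n<0$, $V_{(0)}=\C\one$ and
$L(1)V_{(1)}=0$. Let $W_1$, $W_2$, $W_3$ be ordinary modules as in
Corollary \ref{maps}. Let $\Y:W_1\otimes W_2\to W_3\{x\}$ be a linear
map that has the $L(-1)$-derivative property and satisfies
\begin{equation}\label{wedge}
v_n\Y(w,x)-\Y(w,x)v_n=\sum_{i=0}^n\binom ni x^{n-i}\Y(v_iw,x)
\end{equation}
for all $w\in W_1$, all homogeneous $v$ with $L(1)v=0$, and
$0\le n\le2\wt v-2$. Then $\Y$ is an intertwining operator.
\end{coro}

\pf Let $\{v^j\}$ be a homogeneous basis of the space of vectors of
positive weight annihilated by $L(1)$. By the representation theory of
$\mathfrak{sl}_2$, the vectors $\one$ and $L(-1)^kv^j$ form a basis of
$V$. The forms $(L(-1)+d/dt)\xi$, with $\xi\in V[t]$, act as zero at
every point, including $\infty$. Modulo these, any
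$\sigma\in\Gamma_\emptyset$ equals $\sum_jv^j\otimes f_j(t)$ for some
polynomials $f_j$. Now
$(v^j\otimes t^n)_\infty=\pm v^j\otimes s^{2\wt v^j-2-n}$, while
$\sigma_\infty$, being regular, annihilates $\one\in V$. The linear
independence of the $L(-1)^kv^j$ forces $\deg f_j\le2\wt v^j-2$. So
$\Gamma_\emptyset$ acts through the modes occurring in (\ref{wedge}).

By (\ref{wedge}) for $v=\omega$ and $n=1$, and the $L(-1)$-derivative
property, the coefficient of $x^{-k-1}$ in $\Y(w_1,x)w_2$ has weight
$\wt w_1+\wt w_2-k-1$ for homogeneous $w_1$ and $w_2$. Hence
$F=\Y(\cdot,1)\cdot$ is a well-defined map to $\overline{W}_3$. It is
$\Gamma_\emptyset$-invariant by (\ref{wedge}), so it is a
$P(1)$-intertwining map by Corollary \ref{maps}. By the same weight
formula, $\Y$ is the intertwining operator that corresponds to $F$ in
Proposition 12.2 of \cite{HL3}. \epf

\begin{rem}{\rm
The degenerate summands in Theorem \ref{main} do occur. Let $V$ be as in
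the last corollary, simple and of dimension greater than $1$, and take
$W_q=V$ for all $q$. Each $\B_\pi$ is one-dimensional, by propagation of
vacua (\cite{FB}, Chapter 10). So $\dim\I_\emptyset(W_S)$ is the number
of partitions of $S$. For three points there are five independent
invariants, while the intertwining maps form a one-dimensional space.}
\end{rem}

\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thethm}{A.\arabic{thm}}
\setcounter{equation}{0}
\setcounter{thm}{0}
\section*{Appendix: The hypothesis in the decomposition theorem}

Theorem \ref{main} holds for all weak modules only if $V^+=V$. Indeed,
if $V^+\ne V$, then $V/V^+$ is a nonzero finite-dimensional commutative
associative algebra, and a character $\chi$ of it makes $\C$ a
$V$-module. On this module $\sigma^{(q)}$ is the residue at $q$ of the
ordinary $1$-form $\chi(\sigma(t))dt$. If $W_q=\C$ for all $q$, the
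residue theorem shows that every $\B_\pi$ is the whole of $W_S^*$, so
the sum is not direct when $|S|\ge2$.

In view of Theorem \ref{nonempty}, one might still hope that every
element of $\I_\emptyset(W_S)$ is a sum of restrictions of elements of
the spaces $\B_\pi(\bigotimes_q\widetilde W_q)$. This too is false.

\begin{prop}
For $V=V_{Vir}(0,0)$, there are ordinary modules at five points and an
element of $\I_\emptyset(W_S)$ that is not such a sum.
\end{prop}

\pf In the Verma module of central charge $0$ with lowest weight vector
$w$ of weight $0$, the vectors $u=L(-1)w$ and
$(L(-2)-\frac32L(-1)^2)w$ are singular, and they generate the part of
positive weight. So there is a quotient $W=\C w\oplus X$ in which $X$ is
the irreducible module with lowest weight vector $u$. We have
$W^+=X=X^+$. Let $\epsilon\in W^*$ be the coefficient of $w$.

Normalize the invariant bilinear form on $X$ by $(u,u)=-1$. For distinct
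$x,y\in\C$ and $a,b\in X$, put
\[
\phi_{x,y}(a\otimes b)=(e^{(x-y)^{-1}L(-1)}U(x-y)a,\,b).
\]
This is $\langle\Y(a,x-y)b,\one\rangle$, where $\Y$ is the intertwining
operator of type $\binom{V'}{X\,X}$ obtained from the action of $V$ on
$X$ by skew-symmetry and taking the adjoint (\cite{FHL}, Sections 5.4
and 5.5). Regularity of forms at $\infty$ is invariant under
translations, because
\[
U(t+y)U(t)^{-1}=e^{-y(1+y/t)L(1)}(1+y/t)^{-2L(0)}.
\]
Hence the Jacobi identity for $\Y$ shows that $\phi_{x,y}$ is a
conformal block at $\{x,y\}$. Also
$\phi_{x,y}(u\otimes u)=(x-y)^{-2}$ and
$\partial_y\phi_{x,y}(a\otimes b)=\phi_{x,y}(a\otimes L(-1)b)$.

Place $X$ at $x_1,x_2$ and $W$ at $y_1,y_2,y_3$, where these are
distinct complex numbers with
$\delta=\det((x_i-y_j)^{-2})_{i,j=1,2}\ne0$. Extend $\phi_{x_i,y_j}$ to
$X\otimes W$ by
\[
\phi_{x_i,y_j}(a\otimes w)=\int_{y_3}^{y_j}\phi_{x_i,y}(a\otimes u)\,dy,
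\]
along a fixed path avoiding $x_i$. Let $f\in\Gamma_{\{x_i\}}$. Since
$\partial_yf^{(y)}=-[L(-1),f^{(y)}]$, we have
\[
\partial_y\,\phi_{x_i,y}(a\otimes f^{(y)}w)
=\phi_{x_i,y}(a\otimes f^{(y)}u)=-\phi_{x_i,y}(f^{(x_i)}a\otimes u).
\]
Integrating, we obtain
\begin{equation}\label{defect}
\phi_{x_i,y_j}(f^{(x_i)}+f^{(y_j)})=o_i(f)\otimes\epsilon,\qquad
o_i(f)(a)=\phi_{x_i,y_3}(a\otimes f^{(y_3)}w).
\end{equation}
The functional $o_i(f)$ does not depend on $j$. By antisymmetry,
therefore,
\[
\Phi=\sum_{(j,k,l)}{\rm sgn}(j,k,l)\,
\phi_{x_1,y_j}\otimes\phi_{x_2,y_k}\otimes\epsilon_{y_l}
\]
lies in $\I_\emptyset(W_S)$, the sum being over the permutations of
$(1,2,3)$. On the vector $\xi=u\otimes u\otimes u\otimes u\otimes w$,
with $w$ at $y_3$, it takes the value $\delta\ne0$.

Suppose that $\Phi=\sum_\pi\Phi_\pi$ is a sum of the stated kind, and
let $\Psi$ be the sum of the terms for which $x_1$ and $x_2$ lie in the
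same part. Given $\eta\in W_S$ and $\beta\in V\otimes\C[[s]]$, let
$f\in\Gamma_{\{x_1\}}$ approximate $\beta$ at $x_2$ and $0$ at the $y_j$
to high order. Then $\Phi(f^{(x_1)}\eta)=0$ by (\ref{defect}), whereas
$\sum_\pi\Phi_\pi(f^{(x_1)}\eta)=-\Psi(\beta^{(x_2)}\eta)$. Since
$X^+=X$, we get $\Psi=0$.

In each of the remaining partitions, some $x_i$ lies in a part
$\{x_i\}$ or $\{x_i,y_j\}$. In the first case, invariance under
$\omega\otimes(t-x_i)$ shows that $\Phi_\pi$ vanishes when its argument
at $x_i$ is $u$. In the second case, invariance under
$\omega\otimes(t-x_i)(t-y_j)$ shows that $\Phi_\pi$ vanishes when its
arguments in this part are $u\otimes w$. Applying
$\omega\otimes(t-x_i)$ to $u\otimes w$ then gives the same for
$u\otimes u$. So $\Phi(\xi)=0$, a contradiction. \epf

\end{document}
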